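# Sharp inapproximability of the Gromov–Hausdorff and interleaving distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gromov–Hausdorff distance was known to be NP-hard to approximate within factors below 3, while the best algorithms lose a polynomial factor even on ultrametric spaces. We show that a polynomial loss is unavoidable. For $n$-point ultrametric spaces, approximation within $n^{1/3-\varepsilon}$ is NP-hard. Approximation within $n^{1-\varepsilon}$ is as hard as approximating the closest vector problem within polynomial factors, and a factor $O(n)$ is achievable. We obtain matching exponents in the same sense for metric trees, merge trees and two-parameter persistence modules. For general metric spaces the exponent is 2, with an upper bound that uses graph isomorphism.

## 1. Introduction

A *correspondence* between metric spaces $X,Y$ is a relation $R\subseteq X\times Y$ that projects onto both factors. Its *distortion* is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$. Let $\Delta(X,Y)$ be the infimum of the distortions. The Gromov–Hausdorff distance is $d_{GH}=\Delta/2$. A *$\gamma$-approximation* of a number $d$ is a number in $[d,\gamma d]$.

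### Previous results

Agarwal, Fox, Nath, Sidiropoulos and Wang [1] and Schmiedl [23] proved that approximating $d_{GH}$ within a factor below 3 is NP-hard. This holds for metric trees and ultrametric spaces, and also for the interleaving distance $d_I$ between merge trees. Bjerkevik, Botnan and Kerber [5] proved the same bound for $d_I$ between two-parameter persistence modules.

For metric trees and merge trees with $n$ vertices, [1] gives an $O(n)$-approximation, improving to $O(\sqrt n)$ for unit edge lengths. Touli and Wang [25] gave fixed-parameter algorithms for trees. Mémoli, Smith and Wan [19] gave an exact fixed-parameter algorithm for ultrametric spaces and a polynomial-time algorithm for a variant of $d_{GH}$. Recent work gives additive inapproximability [7] and a constant-factor approximation in the plane [17].

To my knowledge, no hardness factor above 3 was known for any of these distances, even for arbitrary finite metric spaces.

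### New results

In $\mathrm{GapCVP}_\gamma$ one is given a basis of a full-rank lattice $\Lambda\subset\mathbb Q^d$ and a target $t\in\mathbb Q^d$. The task is to distinguish $\operatorname{dist}(t,\Lambda)\le1$ from $\operatorname{dist}(t,\Lambda)>\gamma$ in the Euclidean norm. The following is a form of the standard conjecture behind lattice-based cryptography [20].

**Lattice hypothesis.** There is no constant $c$ for which $\mathrm{GapCVP}_{d^c}$ is solvable in deterministic polynomial time.

**Theorem 1.** *Fix $\varepsilon>0$ and a row of the table.*

| Problem | $\nu$ | $\theta$ |
|---|---|---|
| $d_{GH}$, ultrametric spaces with $n$ points | $1/3$ | $1$ |
| $d_{GH}$, geodesic metric trees with $n$ vertices | $1/3$ | $1$ |
| $d_{GH}$, such trees with unit edge lengths | $1/4$ | $1/2$ |
| $d_I$, merge trees with $n$ vertices | $1/3$ | $1$ |
| $d_I$, two-parameter modules over a fixed finite field, with $n$ generators and relations | $1/3$ | $1$ |
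| $d_{GH}$, arbitrary metric spaces with $n$ points | $2/5$ | $2$ |

1. *Approximation within $n^{\nu-\varepsilon}$ is NP-hard.*
2. *For some $c=O(1/\varepsilon)$, $\mathrm{GapCVP}_{d^c}$ reduces in deterministic polynomial time to approximation within $n^{\theta-\varepsilon}$.*
3. *An $O(n^\theta)$-approximation is computable in polynomial time, with a graph isomorphism oracle in the last row.*

Thus, under the lattice hypothesis, the exponents of both algorithms in [1] are optimal.

The oracle in the last row is necessary, since any multiplicative approximation decides graph isomorphism. By Babai's theorem [3], that algorithm runs in quasipolynomial time. So 2 is the optimal exponent for quasipolynomial algorithms, provided the lattice hypothesis holds against such algorithms.

Part 1 uses a recent theorem of Song [24], stated in Section 6. Part 2 does not use it, and neither does NP-hardness for every constant factor (Remark 9).

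All the lower bounds come from an exact encoding of integer linear equations. A *system* is a pair $A\in\mathbb Z^{m\times k}$, $b\in\mathbb Z^m$. Define its value, size and width by
$$\lambda=\min\{\|x\|_\infty:x\in\mathbb Z^k,\ Ax=b\},\qquad S=\sum_{i,j}|a_{ij}|+\sum_i|b_i|,\qquad \omega=\max_i\Big(|b_i|+\sum_j|a_{ij}|\Big),$$
with $\lambda=\infty$ if there is no solution. We assume that $A$ has no zero row or column. These can be deleted, unless a zero row makes the system infeasible, in which case we replace the system by $2x=1$. The notation $\tilde O$ hides polylogarithmic factors.

**Theorem 2.** *Given a system and an integer $L\ge1$, one can construct each of the following in time polynomial in $S$ and $L$.*

- *(a) Ultrametric spaces $X,Y$ with $O(LS\log 2S)$ points and $\min(\Delta(X,Y),L)=\min(\lambda,L)$.*
- *(b) Two-parameter modules $M,M'$ with $O(LS\log 2S)$ generators and relations and $\min(d_I(M,M'),L)=\min(\lambda,L)$.*
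- *(c) Metric spaces $X,Y$ with $\tilde O(S\sqrt{\omega L})$ points and $\min(\Delta(X,Y),L)=\min(\lambda,L)$.*

The last theorem explains why the sharp bound for ultrametrics is proved under the lattice hypothesis and not under $\mathrm P\ne\mathrm{NP}$.

**Theorem 3.** *There is a constant $C$ such that, for ultrametric spaces with at most $n\ge2$ points, distinguishing $\Delta\le\delta$ from $\Delta>C\sqrt n\,(\log n)^{3/2}\delta$ is in coAM. Hence this problem is not NP-hard under many-one reductions unless the polynomial hierarchy collapses.*

The limit of NP-hardness for ultrametrics therefore lies between the exponents $1/3$ and $1/2$. I do not determine it.

**The idea.** Small clusters, called atoms, come in one type per equation. Each variable is represented by a long sequence of groups of atoms, called molecules. Along the sequence, free atoms gradually bind together, change type and separate again. Shifting the sequence by $x$ steps costs distortion $|x|$ and performs this conversion $x$ times. The two spaces differ only in their stocks of free atoms, so a correspondence of small distortion must balance the stocks using whole numbers of conversions.

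## 2. Atoms and molecules

Fix a system and $L$, and put $K=5L$.

We first rewrite the system as a flow problem with equality constraints, in the spirit of Sahni's homologous arcs [22]. Take vertices $0,1,\dots,m$ and set $b_0=-\sum_{i\ge1}b_i$. For each $a_{ij}>0$, create $a_{ij}$ arcs from $0$ to $i$. For each $a_{ij}<0$, create $|a_{ij}|$ arcs from $i$ to $0$. The arcs coming from column $j$ form the *bundle* $E_j$. Write $e^-$ and $e^+$ for the tail and head of $e$.

Integer solutions of $Ax=b$ are the same as integer flows $(x_e)$ that are constant on each bundle and satisfy
$$\sum_{e^+=i}x_e-\sum_{e^-=i}x_e=b_i\qquad(0\le i\le m).\tag{1}$$

Give the vertices and arcs distinct nonzero names $[i],[e]\in\{0,1\}^{D/2}$, where $D=O(\log 2S)$ is even. Each *atom* has a label, a depth and a code $\kappa\in[0,2K]^D$. There are two kinds.

- For every arc $e$ and integer $|p|\le K$ there is an *arc atom* $(e,p)$. Its label is $e^-$ if $p<0$ and $e^+$ if $p\ge0$. Its depth is $K-|p|$, and its code is
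$$\kappa(e,p)=\big((K-p)[e^-]+(K+p)[e^+],\ \ (K-|p|)[e]\big).$$
- A *spare atom* of label $i$ has depth $0$ and code $c_i=(2K[i],0)$.

An atom of label $i$ and depth $z$ has its code at $\ell_\infty$-distance $z$ from $c_i$. Since $c_i$ is a corner of the cube, two atoms with the same label and depths at most $z$ have codes within $z$ of each other.

Let $\mathcal A$ consist of all arc atoms together with $\max(-b_i,0)$ spare atoms of each label $i$. Let $\mathcal A'$ consist of all arc atoms together with $\max(b_i,0)$ spare atoms of each label $i$. Then
$$\#\{\text{atoms of label }i\text{ in }\mathcal A'\}-\#\{\text{atoms of label }i\text{ in }\mathcal A\}=b_i.\tag{2}$$

In either set, the *molecules* are the sets $\{(e,p):e\in E_j\}$. Such a molecule has depth $K-|p|$. For distinct atoms $a,a'$, the *bond* $\operatorname{bd}(a,a')$ is their common depth if they lie in one molecule, and $0$ otherwise.

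**Lemma 4.** *Suppose two atoms have codes within $\delta\le L$ in $\ell_\infty$. Then either they are $(e,p)$ and $(e,p')$ with $|p-p'|\le\delta$, or they have the same label and both have depth at most $2\delta$.*

*Proof.* If they lie on one arc $e$, a coordinate where $[e^-]$ and $[e^+]$ differ gives $|p-p'|\le\delta$.

Otherwise one of them has depth at most $\delta$. This is clear if one is spare. If they lie on arcs $e\ne e'$, use a coordinate where $[e]$ and $[e']$ differ. The depth is the norm of the second half of the code, so the other atom has depth at most $2\delta$. The corners $c_i,c_{i'}$ of their labels are then within $4\delta<2K$, so $i=i'$. ∎

**Lemma 5.** *If $\lambda\le L$, there is a bijection $\pi:\mathcal A\to\mathcal A'$ that changes every code by at most $\lambda$. Moreover, $\pi$ and $\pi^{-1}$ map each molecule of depth greater than $\lambda$ onto a molecule whose depth differs by at most $\lambda$. In particular, $\pi$ changes every bond by at most $\lambda$.*

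*Proof.* Take a solution with $\|x\|_\infty=\lambda$. Set $\pi(e,p)=(e,p+x_e)$ whenever $|p+x_e|\le K$. This changes codes and depths by at most $\lambda$. It has the stated effect on molecules because $x_e$ is constant on bundles.

If $x_e>0$, arc $e$ leaves unmatched $x_e$ atoms of label $e^+$ in $\mathcal A$ and $x_e$ atoms of label $e^-$ in $\mathcal A'$. If $x_e<0$, it leaves $|x_e|$ atoms on each side, with the labels interchanged. Including the spare atoms, (1) says that each label has equally many unmatched atoms on the two sides. All of them have depth at most $\lambda$, so any label-preserving matching completes $\pi$. ∎

## 3. Ultrametric spaces and trees

### Proof of Theorem 2(a)

Put $H=(3D+4)K$. Replace each atom $a\in\mathcal A$ by points $a_0,\dots,a_D$, and define
$$u(a_r,a_l)=3Kl+\kappa_l(a)\quad(0\le r<l\le D),\qquad u(a_r,a'_l)=H-\operatorname{bd}(a,a')\quad(a\ne a').$$
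This is an ultrametric. The points of an atom merge one at a time at increasing heights below $H-K$. The atoms of a molecule of depth $z$ merge at height $H-z$, and everything merges at $H$. Call this space $X$, and build $Y$ from $\mathcal A'$ in the same way. Each has $O(LSD)$ points.

If $\lambda\le L$, Lemma 5 shows that $a_l\mapsto(\pi a)_l$ has distortion at most $\lambda$.

Conversely, take a correspondence of distortion $\delta<L$. We show that $\lambda\le\delta$. All distances lie in the bands
$$\{0\},\qquad[3Kl,\,3Kl+2K]\quad(1\le l\le D),\qquad[H-K,H].$$
These are at least $K$ apart, so corresponding distances lie in the same band. Hence the correspondence is a bijection and maps atoms onto atoms. Within an atom $a$, the only distance in band $l$ is $3Kl+\kappa_l(a)$. So the induced bijection $\pi:\mathcal A\to\mathcal A'$ changes codes and bonds by at most $\delta$.

By Lemma 4, $\pi$ changes a label only by sending some $(e,p)$ to $(e,p')$, where exactly one of $p,p'$ is negative and $|p-p'|\le\delta$. Let $x_e$ be the number of such moves on $e$ from negative to nonnegative positions, minus the number in the opposite direction. Both numbers are at most $\delta$, so $|x_e|\le\delta$. By (2), this flow satisfies (1).

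It remains to show that the flow is constant on bundles. Let $|p|\le\delta$. The atom $(e,p)$ has depth at least $K-\delta>2\delta$, so $\pi(e,p)=(e,p_e)$ for some $p_e$, by Lemma 4. If $e\ne e'$ lie in one bundle, the images of $(e,p)$ and $(e',p)$ have bond at least $K-2\delta>0$. They therefore lie in one molecule, and $p_e=p_{e'}$. Thus $x_e=x_{e'}$, and $\lambda\le\delta$. ∎

### Trees

The merge tree $M_X$ is the quotient of $X\times[0,\infty)$ that identifies $(x,h)$ with $(x',h)$ when $u(x,x')\le h$. For finite ultrametric spaces it is known (see [19, Section 5]) that
$$\tfrac12\Delta(X,Y)\le d_I(M_X,M_Y)\le\Delta(X,Y).\tag{3}$$

For the spaces just constructed, let $T_X$ be the part of $M_X$ at heights at most $3H$, with its path metric
$$d([x,h],[x',h'])=2\max(u(x,x'),h,h')-h-h'.$$
Define $T_Y$ likewise. These trees have $\tilde O(LS)$ vertices and integer edge lengths. Subdividing them into unit edges gives $\tilde O(L^2S)$ vertices.

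**Lemma 6.** *We have $\Delta(T_X,T_Y)\le2\Delta(X,Y)$. If the trees admit a correspondence of distortion $\delta<L$, then $\Delta(X,Y)\le5\delta/2$.*

*Proof.* For the first claim, pair $[x,h]$ with $[y,h]$ whenever $x$ is paired with $y$.

For the second, choose two points of height $0$ in $T_X$ at distance $2H$, and let $w,w'$ be partners of them. Let $v$ be a partner of the top of $T_X$. Then
$$d(v,w),\,d(v,w')\ge3H-\delta,\qquad d(w,w')\ge2H-\delta.$$
Any two points of $T_Y$ at distance at least $3H-\delta>2H$ include one within $\delta$ of the top. The points $w,w'$ cannot both be that close to the top, so $v$ is. It follows that corresponding points have heights within $2\delta$.

For each point of height $0$ in either tree, choose a partner and move that partner down to height $0$. This moves it by at most $2\delta$. We obtain a correspondence between $X$ and $Y$ that distorts the metrics $2u$ by at most $5\delta$. ∎

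## 4. Persistence modules

A two-parameter module is a functor from $(\mathbb R^2,\le)$ to vector spaces over a field $\mathbb F$. Write $\bar h=(h,h)$. A $\delta$-interleaving of $M$ and $M'$ consists of natural maps $M_v\to M'_{v+\bar\delta}$ and $M'_v\to M_{v+\bar\delta}$ whose composites in both orders are the structure maps. The infimum of such $\delta$ is $d_I(M,M')$.

We represent atoms by staircases, as in [4, 5]. An interleaving gives an invertible matrix instead of a bijection, so we replace the count of crossings by an index, similar to that of [14].

### Proof of Theorem 2(b)

**Construction.** Extend each code to $2D$ coordinates by setting $\kappa_{D+l}=2K-\kappa_l$. Let $U_a\subset\mathbb R^2$ be the upward closure of the corners
$$(3Kl+\kappa_l(a),\ -3Kl+\kappa_l(a)),\qquad1\le l\le2D.$$
For $0\le\delta<K$, corner $l$ of one atom, shifted by $\bar\delta$, can dominate only corner $l$ of another. Hence
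$$U_a+\bar\delta\subseteq U_{a'}\iff\|\kappa(a)-\kappa(a')\|_\infty\le\delta.\tag{4}$$

Put $h_0=(6D+2)K$ and $G=h_0+2K$. All corners are at most $\bar h_0$. Let $V$ be the vector space with basis $\mathcal A$, and let $V_v$ be the span of the atoms $a$ with $v\in U_a$. For a molecule $\mu$ of depth $z(\mu)$, put $r_\mu=\sum_{a\in\mu}a$.

Set $R_v=V$ if $v\ge\bar G$. Otherwise let $R_v$ be the span of the $r_\mu$ with $v\ge\overline{G-z(\mu)}$. Define $M_v=V_v/R_v$. Define $V'$, $R'$ and $M'$ from $\mathcal A'$ in the same way.

Each atom needs $2D$ generators, $2D-1$ relations joining consecutive corners, and one relation at $\bar G$. Each molecule needs one more relation. This gives the stated size.

**From a solution to an interleaving.** Suppose $\lambda\le L$, and extend the bijection $\pi$ of Lemma 5 linearly. By (4), it maps $V_v$ into $V'_{v+\bar\lambda}$. It also maps $R_v$ into $R'_{v+\bar\lambda}$. For molecules of depth greater than $\lambda$ this follows from Lemma 5, and the other generators of $R_v$ occur only when $v+\bar\lambda\ge\bar G$. The same holds for $\pi^{-1}$, so these maps induce a $\lambda$-interleaving.

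**From an interleaving to a solution.** Take a $\delta$-interleaving with $\delta<L$. For $h_0\le h<h_0+K$ we have $M_{\bar h}=V$ and $M'_{\bar h}=V'$, with identity structure maps. So the interleaving maps at $\bar h_0$ are mutually inverse matrices $f:V\to V'$ and $g:V'\to V$. Naturality gives two properties of $f$, and likewise of $g$.

- If $a'$ occurs in $f(a)$, then their codes are within $\delta$. Indeed, $f(a)\in V'_{v+\bar\delta}$ for every corner $v$ of $U_a$, and (4) applies.
- If $z(\mu)>\delta$, then $f(r_\mu)$ is a linear combination of the vectors $r_{\mu'}$. Indeed, it vanishes in $M'$ at diagonal height $G-z(\mu)+\delta<G$.

For $|p|\le2L$, the atom $(e,p)$ has depth at least $3L$. The first property and Lemma 4 give
$$f(e,p)=\sum_{|p'-p|\le\delta}f^e_{p'p}\,(e,p').\tag{5}$$
By the second property, $f^e_{p'p}$ is the same for all arcs $e$ in a bundle. The same statements hold for $g$.

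Write $f[P\to Q]$ for the submatrix with input coordinates $P$ and output coordinates $Q$. For any $P\subseteq\mathcal A$ and $P'\subseteq\mathcal A'$,
$$|P'|-|P|=\operatorname{rk}g[P'\to\mathcal A\setminus P]-\operatorname{rk}f[P\to\mathcal A'\setminus P'].\tag{6}$$
This holds because $f$ restricts to an isomorphism between the kernels $\{v\in\mathbb F^P:fv\in\mathbb F^{P'}\}$ and $\{v'\in\mathbb F^{P'}:gv'\in\mathbb F^P\}$.

Fix an arc $e$. For $c\in\{-2L,0,2L\}$, let $P_c^-$ and $P_c^+$ be its atoms with positions in $[c-L,c)$ and $[c,c+L)$, respectively. Define
$$\alpha_e(c)=\operatorname{rk}g[P_c^-\to P_c^+]-\operatorname{rk}f[P_c^-\to P_c^+],$$
$$\beta_e(c)=\operatorname{rk}g[P_c^+\to P_c^-]-\operatorname{rk}f[P_c^+\to P_c^-].$$

For $c<c'$, apply (6) with both $P$ and $P'$ equal to $\{(e,p):c\le p<c'\}$. By (5), the nonzero entries of each submatrix lie in two blocks, one at each end of the interval, with disjoint rows and columns. Thus $\beta_e(c)+\alpha_e(c')=0$. The three choices of $(c,c')$ give
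$$\alpha_e(0)=-\beta_e(-2L)=\alpha_e(2L)=-\beta_e(0).$$

Now apply (6) with $P,P'$ the sets of atoms of label $i$. By Lemma 4, the nonzero entries lie in disjoint blocks around position $0$ on the arcs incident to $i$. With (2), this gives
$$b_i=\sum_{e^+=i}\beta_e(0)+\sum_{e^-=i}\alpha_e(0).$$
So $x_e=\beta_e(0)$ is an integer flow satisfying (1). It is constant on bundles because the coefficients in (5) are. Each of the two matrices defining $\beta_e(0)$ has at most $\delta$ nonzero columns, so $|x_e|\le\delta$. Hence $\lambda\le\delta$. ∎

## 5. General metric spaces

Here a residue modulo $q$ is stored in the *pairs* of about $\sqrt q$ points. The equations are enforced by blocks of group elements, in the style of Cai, Fürer and Immerman [9].

### Proof of Theorem 2(c)

Multiply consecutive primes, starting from 2, until the product $q_1$ exceeds $\sqrt{\omega L}$. Form $q_2$ in the same way from the next primes. Then $q=q_1q_2>\omega L$ is squarefree. Its prime factors are polylogarithmic in $2\omega L$, in both size and number, and $q_1,q_2=\tilde O(\sqrt{\omega L})$.

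We introduce finite abelian groups $G_v$, called *blocks*, each with an unknown element.

- For each column $j$, take two blocks $\mathbb Z_{q_1}$ and $\mathbb Z_{q_2}$. Their unknowns determine $x_j\in\mathbb Z_q$ by the Chinese remainder theorem.
- For each $a_{ij}\ne0$ and each prime $p\mid q$, take a block $\mathbb Z_p^2$ with unknown $(\sigma_{ijp},\tau_{ijp})$.

For each row $i$ and prime $p\mid q$, impose the following equations modulo $p$:

- $\tau_{ijp}-\sigma_{ijp}=a_{ij}x_j$ for every nonzero entry of the row;
- $\tau_{ijp}=\sigma_{ij'p}$ for consecutive nonzero entries $j<j'$;
- $\sigma_{ijp}=0$ at the first nonzero entry, and $\tau_{ijp}=b_i$ at the last.

For given $x$, these equations can be satisfied exactly when $Ax\equiv b\pmod q$. Each involves at most two blocks, since $x_j\bmod p$ depends on only one block. Assign each equation to a pair of distinct blocks containing those it involves.

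For distinct blocks $v,w$, define a cost $c^b_{vw}$ on $G_v\times G_w$ as follows. It is $L$ if an equation assigned to this pair fails. Otherwise it is $\min(L,|x_j|_q)$ if $v,w$ are the two blocks of column $j$, and $0$ for all other pairs. Here $|\cdot|_q$ is the absolute value of the least absolute residue. Define $c^0_{vw}$ in the same way with $b$ replaced by $0$.

Number the unordered pairs of blocks, allowing $v=w$, by $\iota(v,w)\in\{1,\dots,J\}$. Put $D_{vw}=2L(J+\iota(v,w))$. Both $X$ and $Y$ have underlying set $\bigsqcup_vG_v$, of size $\tilde O(S\sqrt{\omega L})$. Distinct points of $G_v$ have distance $D_{vv}$. For $g\in G_v$ and $g'\in G_w$ with $v\ne w$, set
$$d_X(g,g')=D_{vw}+c^0_{vw}(g,g'),\qquad d_Y(g,g')=D_{vw}+c^b_{vw}(g,g').$$
All nonzero distances are within a factor 2 of each other, so these are metrics.

Suppose $\lambda\le L$. An optimal solution gives values $y_v\in G_v$ satisfying all the equations. Translate each block by $y_v$. An equation holds after translation exactly when its homogeneous version held before, and each $|x_j|_q$ changes by at most $\lambda$. So $\Delta(X,Y)\le\lambda$.

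Conversely, take a correspondence of distortion $\delta<L$. It preserves the bands $\{0\}$ and $[D_{vw},D_{vw}+L]$, which are at least $L$ apart. Every block has at least two points, so the correspondence is a bijection preserving each block. Let $y_v$ be the image of $0\in G_v$. Since $c^0_{vw}(0,0)=0$, we have $c^b_{vw}(y_v,y_w)\le\delta<L$ for all $v\ne w$.

Thus all the equations hold, and the least absolute residues give $x\in\mathbb Z^k$ with $\|x\|_\infty\le\delta$ and $Ax\equiv b\pmod q$. Since $\|Ax-b\|_\infty\le\omega L<q$, we have $Ax=b$. ∎

## 6. Hard systems and the lower bounds

### From the closest vector problem

**Lemma 7.** *Given a full-rank lattice $\Lambda\subset\mathbb Q^d$, $d\ge2$, and a target $t$, one can in polynomial time either certify $\operatorname{dist}(t,\Lambda)>1$ or produce a system of size $O(d^4)$ such that*
$$\operatorname{dist}(t,\Lambda)\le1\ \Rightarrow\ \lambda=O(d^2),\qquad\operatorname{dist}(t,\Lambda)\le5\sqrt d\,\max(\lambda,1).$$

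*Proof.* **Bounding the coefficients.** Compute an LLL-reduced basis $B=B^*U$ [16]. The columns of $B^*$ are orthogonal, with lengths $s_i$ satisfying $s_i^2\le2s_{i+1}^2$. The matrix $U$ is upper unitriangular, with off-diagonal entries at most $1/2$ in absolute value. After subtracting a lattice vector from $t$, we may assume $t=B^*\tau$ with $\|\tau\|_\infty\le1/2$.

Let $Bz$ be a closest vector and put $y=Uz-\tau$, so that $\|Bz-t\|^2=\sum_is_i^2y_i^2$. By rechoosing $z_i,\dots,z_1$ in turn, one could make $|y_l|\le1/2$ for all $l\le i$ without changing the other coordinates. Optimality therefore gives
$$s_i^2y_i^2\le\tfrac14\sum_{l\le i}s_l^2\le2^{i-2}s_i^2.$$
So $\|Uz\|_\infty\le2^d$, and back-substitution gives $\|z\|_\infty<4^d$.

Let $r$ be the last index with $s_r\le2$, or $0$ if there is none. If the distance is at most 1, then $|y_i|<1/2$ for $i>r$, and descending induction gives $z_i=0$ for these $i$. Let $C$ consist of the first $r$ columns of $B$. They have length at most $2^d$. If $\|t\|>1+d\,8^d$, we can therefore report that the distance exceeds 1.

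**An equation in digits.** Otherwise, round the entries of $C$ and $t$ to multiples of $2^{-4d}$, obtaining $\tilde C$ and $\tilde t$. For $R\ge1$ and $\|z\|_\infty\le4^dR$, this changes $Cz-t$ by at most $R$ in each coordinate. Consider the equation
$$\tilde C\sum_{l=0}^{2d-1}2^lz^{(l)}+\sum_{l=-4d}^{1}2^le^{(l)}=\tilde t\tag{7}$$
in integer vectors $z^{(l)},e^{(l)}$. If the distance is at most 1, signed binary expansion gives a solution with entries in $\{0,\pm1\}$. Conversely, a solution with entries bounded by $R\ge1$ gives a lattice vector within $5R$ of $t$ in each coordinate.

**Small coefficients.** Multiplied by $2^{4d}$, (7) consists of $d$ equations in $k=O(d^2)$ unknowns, with integer coefficients of $J=O(d)$ bits. For each equation $\sum_ja_jx_j=b$, write $a_j=\sum_l2^la_{jl}$ and $b=\sum_l2^lb_l$ with digits in $\{0,\pm1\}$. Replace the equation by
$$\sum_ja_{jl}x_j+c_l-2c_{l+1}=b_l\quad(0\le l<J),\qquad c_0=c_J=0.$$
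An integer vector $x$ satisfies the old equation exactly when integer carries $c_l$ satisfying the new ones exist. If $\|x\|_\infty\le1$, induction gives $|c_l|\le k+1$. The resulting system has size $O(d^4)$ and both required properties. ∎

### From 3SAT

We use the following theorem of Song [24]; see also Gao's exposition [11]. For every fixed $0<\eta<1$, given $C\in\mathbb F_2^{m\times N}$, $s\in\mathbb F_2^m$ and an integer $w\ge1$, it is NP-hard under deterministic many-one reductions to distinguish these cases:

- **Yes:** some solution of $Cy=s$ has Hamming weight at most $w$.
- **No:** every solution has weight at least $N^{1-\eta}w$.

We need a sparse $\ell_\infty$ version. We obtain it by self-composition, as in [2], followed by a Hadamard transform, as in [15].

**Lemma 8.** *For every fixed integer $h\ge2$, given $N$ and a system with $S=O(N^{2h+2})$ and $\omega=O(N)$, it is NP-hard to distinguish $\lambda\le N$ from $\lambda\ge N^h$. Here $N$ is given in unary.*

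*Proof.* Put $r=2h+1$ and apply Song's theorem with $\eta=1/r$. By Gaussian elimination, we may assume that $m\le N$ and that $Cy=s$ is solvable. We may also assume $w\le N^{1/r}$, since otherwise the No case is impossible. Regard $C$ and $s$ as having integer entries $0,1$.

Introduce an integer unknown $y_\sigma$ for every word $\sigma$ of length at most $r$ over $\{1,\dots,N\}$. Impose $y_\emptyset=1$ and, for $|\sigma|<r$,
$$C(y_{\sigma1},\dots,y_{\sigma N})^T=y_\sigma s+2c_\sigma,$$
where $c_\sigma\in\mathbb Z^m$ is also unknown.

Let $Y$ be the vector of the $y_\sigma$ with $|\sigma|=r$, padded with zeros to a length $Q<2N^r$ that is a power of two. Compute its Walsh–Hadamard transform by the usual $\log_2Q$ layers of gates $(u,v)\mapsto(u+v,u-v)$. Add one unknown and one equation for each gate output. The size and width are as claimed.

In the Yes case, take a 0/1 solution $y^*$ of weight at most $w$, and put $y_\sigma=\prod_iy^*_{\sigma_i}$. The entries of $c_\sigma$ are bounded by $N$. Every gate output is a signed sum of distinct entries of $Y$, so its absolute value is at most $w^r\le N$.

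In the No case, every odd $y_\sigma$ with $|\sigma|<r$ has at least $N^{1-1/r}$ odd children. So $Y$ has at least $N^{r-1}=N^{2h}$ odd entries. Its transform has squared Euclidean norm $Q\|Y\|_2^2$, so some output has absolute value at least $N^h$. ∎

### Proof of Theorem 1, parts 1 and 2

Theorem 2, inequality (3) and Lemma 6 give, for every row of the table, an instance whose distance is at most $\lambda$ if $\lambda\le L$, and at least $L/5$ if $\lambda\ge L$.

For part 1, use Lemma 8 with $L=N^h$. The gap between the two cases is $\Omega(N^{h-1})$.

For part 2, use Lemma 7 with $L=d^h$. Lattice distance at most 1 gives $\lambda=O(d^2)$, and lattice distance greater than $5d^{h+1/2}$ gives $\lambda>L$. The gap is $\Omega(d^{h-2})$.

Up to polylogarithmic factors, the instance sizes are bounded as follows.

| | General bound | Part 1 | Part 2 |
|---|---|---|---|
| Unit-length trees | $L^2S$ | $N^{4h+2}$ | $d^{2h+4}$ |
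| Arbitrary metrics | $S\sqrt{\omega L}$ | $N^{(5h+5)/2}$ | $d^{h/2+6}$ |
| All other rows | $LS$ | $N^{3h+2}$ | $d^{h+4}$ |

Choose the constant $h=O(1/\varepsilon)$ large enough. The gap then exceeds $n^{\nu-\varepsilon}$ in part 1 and $n^{\theta-\varepsilon}$ in part 2, once $N$ or $d$ is large. Instances with bounded $N$ or $d$ are solvable directly in polynomial time. ∎

**Remark 9.** NP-hardness for every constant factor needs only Dinur's theorem [10] that the closest vector problem in $\ell_\infty$ is NP-hard within every constant factor. Write an integer instance as $Bz+e=t$ with $\|e\|_\infty\le\rho$. Expand $z$ and $e$ in signed binary digits, using Cramer's rule to bound the number of digits of $z$. Introduce carries as in Lemma 7, and write each carry as a sum of polynomially many new unknowns. The resulting system has polynomial size. Distance at most $\rho$ gives $\lambda\le1$, and the distance is always at most $2\rho\lambda$. Now take $L$ to be a large constant.

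## 7. Upper bounds

For metric trees and merge trees, part 3 of Theorem 1 is proved in [1]. For the other rows, we round nearby values together and test isomorphism.

**Metric spaces.** Let $\Sigma$ be the set of all distances in $X$ or $Y$, including $0$. Given $\delta\ge0$, split the sorted set $\Sigma$ at every gap larger than $\delta$. Replace each distance by the least element of its class. Test whether some correspondence preserves the rounded distances exactly.

If $\Delta\le\delta$, the test succeeds. If it succeeds, then $\Delta\le|\Sigma|\delta$. Moreover, $\Delta$ is a difference of two elements of $\Sigma$. So the least such difference $\delta^*$ that passes the test satisfies
$$\delta^*\le\Delta\le|\Sigma|\delta^*.$$

To perform the test, identify points that have identical rows in the rounded distance matrix. Under an exact correspondence, two points have identical rows exactly when their partners do. So the test asks whether the two reduced matrices agree up to relabelling. This is isomorphism of edge-coloured graphs, which reduces to graph isomorphism.

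In general $|\Sigma|\le n^2$. For ultrametric spaces $|\Sigma|\le2n$, and the reduced matrices are again ultrametrics. The test is then isomorphism of rooted trees with vertex weights, which takes polynomial time.

**Modules.** Let $\Sigma$ be the set of all coordinates of the grades in the two presentations, so $|\Sigma|=O(n)$. Split $\Sigma$ at gaps larger than $2\delta$, and round every coordinate up to the largest element of its class. Each module moves by at most $2\delta|\Sigma|$ in $d_I$. Test the rounded modules for isomorphism, which takes polynomial time over a fixed finite field [4, 8]. Success implies $d_I\le4\delta|\Sigma|$.

The rounded modules are determined by the restrictions of $M$ and $M'$ to the grid of class maxima. At a grid point $v$, the maps $M_v\to M_{v+\bar\delta}\to M_{v+2\bar\delta}$ are isomorphisms, and likewise for $M'$. So a $\delta$-interleaving induces an isomorphism of the restrictions, and the test succeeds.

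The rounding changes only when $2\delta$ reaches a difference of two elements of $\Sigma$. Let $\delta^*$ be the least successful value of this form, or $\infty$ if there is none. Then $\delta^*\le d_I\le4|\Sigma|\delta^*$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

We follow the strategy of Goldreich and Goldwasser [12]. The verifier secretly picks $X$ or $Y$, sends a noisy description of it, and asks the prover which space was picked.

The case $\delta=0$ is tree isomorphism. Otherwise, replace each distance $u$ by $\lceil u/\delta\rceil$. We may then assume that distances are integers and that the close case is $\Delta\le1$.

We use the affinity $\operatorname{Aff}(P,Q)=\sum_z\sqrt{P(z)Q(z)}$ of two distributions. Their total variation distance is at most $\sqrt{1-\operatorname{Aff}^2}$.

**Step 1: sample balls.** Put $\ell=\ln(1000n)$ and $T=\lceil C_1\sqrt{n\ell}\,\rceil$, with $C_1$ a large constant. For $h\in\mathbb Z$, let
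$$\rho(h)=\zeta\cdot\max(0,\min(h,2T-h))^2,$$
where $\zeta=\Theta(\ell/T^3)$ is chosen so that $\sum_h\rho(h)=\ell$.

For each integer $0<h<2T$ and each distinct closed ball $B$ of radius $h$ in $X$, independently create a Poisson number of tokens $(B,h)$, with mean $\rho(h)$. Number all tokens in uniformly random order. For distinct tokens $a,b$, put
$$\mu_X(a,b)=\max(h_a,h_b,u_X(x_a,x_b)),\qquad x_a\in B_a,\ x_b\in B_b.$$
This is an ultrametric and does not depend on the choice of $x_a,x_b$.

With probability at least $0.998$, the balls of the tokens cover $X$ and there are at most $N_0=1000n\ell$ tokens. Pairing each token with the points of its ball then gives a correspondence of distortion at most $2T$. If there are no tokens, or more than $N_0$, the verifier sends a fixed failure symbol.

Suppose $\Delta(X,Y)\le1$. List a correspondence of distortion at most 1 as $(x_1,y_1),(x_2,y_2),\dots$, using at most $2n$ pairs. Put
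$$D_r=\min_{r'<r}u_X(x_r,x_{r'}),\qquad D'_r=\min_{r'<r}u_Y(y_r,y_{r'}),\qquad s_r=D'_r-D_r\in\{0,\pm1\},$$
with $D_1=D'_1=\infty$ and $s_1=0$.

The balls of radius $h\ge0$ in $X$ are exactly the balls $B_h(x_r)$ with $h<D_r$, each listed once. The analogous statement holds in $Y$. For each integer $h<D_r$, pair the index $(r,h)$ for $X$ with the index $(r,h+s_r)$ for $Y$, giving negative radii no tokens. The two product Poisson distributions have affinity
$$\exp\Big(-\tfrac12\sum_r\sum_{h<D_r}\big(\sqrt{\rho(h)}-\sqrt{\rho(h+s_r)}\big)^2\Big)\ge\exp\big(-O(n\ell/T^2)\big).$$
For large $C_1$, the token counts can therefore be coupled to agree with probability at least $0.99$. When they agree, using the same random numbering gives $\|\mu_X-\mu_Y\|_\infty\le1$.

**Step 2: build a noisy spanning tree.** This step uses the exponential mechanism [18], as in private versions of Kruskal's algorithm [21]. Put $\sigma=C_2\sqrt{N_0}$, with $C_2$ a large constant. Start with the empty forest on the tokens. Until the forest is connected, choose a pair $a,b$ in different components and an integer $y$, with probability proportional to
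$$\exp\big(-(\mu(a,b)+|y-\mu(a,b)|)/\sigma\big).$$
Add the edge $ab$ with weight $y$. The verifier sends only the resulting weighted tree on the token numbers.

Changing $\mu$ by at most 1 changes each conditional probability by a factor at most $e^{4/\sigma}$. Each step thus has conditional affinity $1-O(\sigma^{-2})$, and the whole process has affinity $1-O(N_0/\sigma^2)$. So, if $\Delta\le1$ and $C_2$ is large, the messages for $X$ and $Y$ have total variation distance at most $0.1$. No prover then succeeds with probability above $0.55$.

**Accuracy.** By a union bound, there is $\eta=O(\sigma\log N_0)$ such that, with probability at least $0.999$, every step has two properties:

- $|y-\mu(a,b)|\le\eta$;
- $\mu(a,b)$ is within $\eta$ of the minimum over the available pairs.

Let $z(a,b)$ be the largest weight on the tree path from $a$ to $b$, with $z(a,a)=0$. The strong triangle inequality gives $z(a,b)\ge\mu(a,b)-\eta$. Every edge on that path was chosen while the pair $a,b$ was still available, so $z(a,b)\le\mu(a,b)+2\eta$.

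Hence, with probability at least $0.99$, the matrix $z$ admits a correspondence of distortion at most $2T+2\eta$ with the chosen space. Distortions add under composition. So if
$$\Delta(X,Y)>4T+4\eta=O(\sqrt n\,\log^{3/2}n),$$
no message is this close to both spaces, and the prover succeeds with probability at least $0.99$.

All these distributions can be sampled in polynomial time with total variation error $0.001$. We have obtained a constant-round interactive proof for the far case, so the problem is in coAM by [13]. NP-hardness would give $\mathrm{coNP}\subseteq\mathrm{AM}$, which collapses the polynomial hierarchy [6]. ∎
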